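\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Large Deviations in the Inviscid Limit]{Necessary and Sufficient Conditions for Large Deviations in the Inviscid Limit in 2D Bounded Domains}
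\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Navier-Stokes and second-grade fluid equations with small additive noise and no-slip boundary conditions in a planar domain. We show that the Euler action governs their large deviations in $C([0,T];L^2)$ exactly up to one level, the exponential cost of dissipating energy in the Kato layer. For Navier-Stokes we deduce that the Strong Kato Hypothesis of Butori and Luongo is necessary as well as sufficient. We prove their conjecture that the validity of the Large Deviation Principle (LDP) does not depend on the forcing. We also prove that, for data converging in $L^2$, the unforced Kato condition with any positive exponential rate implies the full LDP. For second-grade fluids with viscosity $\nu$ and elastic length $\alpha$, we prove the LDP unconditionally when $\nu=o(\alpha)$. It was known for $\nu=O(\alpha^2)$, and the deterministic inviscid limit for $\nu=o(\alpha^{4/3})$.
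\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Inviscid Limit and Kato's Criterion}
Let $D\subset\mathbb R^2$ be bounded, smooth and simply connected. We consider
\begin{equation}\label{system}
\begin{cases}
d(u-\alpha^2\Delta u)+\big(q\,u^\perp-\nu\Delta u+\nabla p\big)dt=g\,dt+\sqrt\eps\,dW_t,\\
q=\curl(u-\alpha^2\Delta u),\qquad \dive u=0,\qquad u|_{\partial D}=0,
\end{cases}
\end{equation}
where $u^\perp=(-u_2,u_1)$. For $\alpha=0$ this is the Navier-Stokes system, and for $\alpha>0$ it describes a fluid of second grade. As $\alpha,\nu,\eps\to0$ one formally obtains the Euler equations, whose solutions slip along the wall.

For Navier-Stokes it is not known whether this limit holds in $C([0,T];L^2)$, even without noise. It does for symmetric flows \cite{LMN} and, for a short time, for analytic data \cite{SC}. Kato \cite{K84} proved that it is equivalent to the vanishing of the energy dissipated within distance $c\nu$ of the wall.

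For second-grade fluids, Lopes Filho, Nussenzveig Lopes, Titi and Zang \cite{LNTZ2}, building on \cite{LNTZ1}, obtained:
\begin{enumerate}
\item convergence for $\nu=O(\alpha^2)$;
\item a criterion of Kato type for $\alpha^2\ll\nu=O(\alpha^{6/5})$;
\item Kato's original criterion for $\alpha=O(\nu^{3/2})$.
\end{enumerate}
They left the region between (2) and (3) open. You and Zang \cite{YZ} extended (1) to $\nu=o(\alpha^{4/3})$ in exterior domains, and noted that their proof applies to bounded ones. This is the largest range we know of for general data.

\subsection{Large Deviations in the Inviscid Limit}
Stochastic versions of Kato's criterion appear in \cite{L1,WZ,GC}, and stochastic second-grade fluids with $\nu=O(\alpha^2)$ are treated in \cite{L2}. Bessaih and Millet \cite{BM} proved an LDP in the inviscid limit under free boundary conditions.

The closest work to ours is that of Butori and Luongo \cite{BL}, who treated no-slip conditions by the weak convergence method of \cite{BDM}. For $\alpha=0$ and $\nu=\eps$ they proved a uniform Laplace principle under a \emph{Strong Kato Hypothesis}, which imposes Kato's condition along all convergent families of adapted controls of bounded cost. For $\alpha^2=\eps$ they proved it when $\nu=O(\eps)$. Section 5 of the arXiv version of \cite{BL} contains two conjectures. The first is that Kato's condition for the uncontrolled equation, the \emph{weak Kato condition}, suffices for the LDP. The second is that an LDP for one forcing $g$ implies an LDP for all the others.

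We introduce the exponential rate $\kappa\in[0,\infty]$ at which dissipation in the Kato layer becomes improbable, and prove the following.
\begin{enumerate}
\item For any relation between $\alpha,\nu,\eps$, the large deviation bounds hold below the level $\kappa$, and this level is optimal. So the LDP holds if and only if $\kappa=\infty$.
\item The Strong Kato Hypothesis is equivalent to the conclusion drawn from it in \cite{BL}.
\item The second conjecture of \cite{BL} is true.
\item For Navier-Stokes, if $\kappa>0$ for all data converging in $L^2$, even on arbitrarily short time intervals, then $\kappa=\infty$.
\item For second-grade fluids with $\nu=o(\alpha)$ one always has $\kappa=\infty$. In the scaling of \cite{BL}, this replaces $\nu=O(\eps)$ by $\nu=o(\sqrt\eps)$.
\end{enumerate}
These results rest on a deterministic theorem: Kato's original criterion is valid for \emph{all} $\alpha,\nu\to0$, and it is automatically satisfied when $\nu=o(\alpha)$. This covers the region left open in \cite{LNTZ2} and improves the range of \cite{YZ}.

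Item (4) is a partial result towards the first conjecture of \cite{BL}. We neither prove nor disprove that conjecture.

\subsection{Plan of the Paper}
Section \ref{sec:prelim} fixes the setting and states the theorems. Section \ref{sec:path} proves the deterministic criterion for both models. Section \ref{sec:NS} derives the large deviation bounds and the results on Navier-Stokes, and Section \ref{sec:SG} concludes for second-grade fluids. Section \ref{sec:remarks} discusses what remains open.

\section{Preliminaries and Main Results}\label{sec:prelim}

\subsection{Large Deviations}
All rate functions have compact level sets, and all LDPs have speed $\eps$. For a family of events $E^\eps$ we set
\[
\rr(E^\eps)=\liminf_{\eps\to0}\big(-\eps\log\PP(E^\eps)\big).
\]
Looking along a sequence that realizes this lower limit, one sees that
\begin{equation}\label{remove}
\rr(E^\eps)<\rr(\tilde E^\eps)\quad\Longrightarrow\quad\rr(E^\eps\setminus\tilde E^\eps)=\rr(E^\eps).
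\end{equation}
Besides the contraction principle and the uniqueness of rate functions, we use two facts about random variables $Z^\eps$ in Polish spaces.
\begin{enumerate}
\item[(L1)] The LDP with rate function $J$ is equivalent to the Laplace principle: $-\eps\log\EE e^{-h(Z^\eps)/\eps}\to\inf(h+J)$ for all bounded continuous $h$. The limit then also holds for continuous $h$ with $\limsup\eps\log\EE e^{-2h(Z^\eps)/\eps}<\infty$. See \cite[Section 1.2]{DE} and \cite[Theorem 4.3.1]{DZ}.
\item[(L2)] A sequence that satisfies an LDP is exponentially tight, and an exponentially tight sequence has a subsequence that satisfies an LDP \cite[Section 4.1]{DZ}. Hence, if each of finitely many sequences satisfies an LDP or lives in a compact metric space, they satisfy a joint LDP along a subsequence.
\end{enumerate}
When $Z^\eps$ and $J$ depend on an initial datum, the Laplace principle is \emph{uniform} on a set of data if the limit in (L1) is uniform on that set for each bounded continuous $h$.

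\subsection{Known Facts on the Fluid Models}
Let $H$ be the space of divergence free fields in $L^2(D;\mathbb R^2)$ tangent to $\partial D$, and let $P$ be the projection onto $H$. Let $V=H\cap H^1_0$ and let $A=P\Delta$ be the Stokes operator. We fix $T>0$ and put
\[
Y=D(A^2)\subset H^4\cap V,\quad \X=\{F\in C([0,T];Y):F_0=0\},\quad \E=C([0,T];H),\quad \E_0=H^3\cap H.
\]
The $L^2$ product and norm are $\la\cdot,\cdot\ra$ and $\|\cdot\|$. We write $\la u,v\ra_\alpha=\la u,v\ra+\alpha^2\la\nabla u,\nabla v\ra$, with norm $\|\cdot\|_\alpha$. Finally $b(u,v,w)=\la u\cdot\nabla v,w\ra$ and $\omega=\curl u$, so that $q=\omega-\alpha^2\Delta\omega$.

The noise is that of \cite{BL}, and the following is assumed throughout.
\begin{hypothesis}
$W=\sum_k\sigma_kW^k$, where $\sum_k\|\sigma_k\|_Y^2<\infty$ and the $W^k$ are independent Brownian motions on a filtered probability space satisfying the usual conditions. The forcing $g$ is deterministic and belongs to $L^2(0,T;H_0)$, where $H_0\hookrightarrow Y$ is the reproducing kernel space of $W$.
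\end{hypothesis}

By Schilder's theorem \cite[Chapter 12]{DPZ}, the paths $\xi^\eps_g=\sqrt\eps W+\int_0^\cdot g$ satisfy the LDP in $\X$ with rate function
\[
\Lambda_g(F)=\frac12\int_0^T\|\dot F_s-g_s\|_{H_0}^2ds,
\]
equal to $+\infty$ unless $\dot F\in L^2(0,T;H_0)$. Let $S^N$ be the set $\{f:\int_0^T\|f\|_{H_0}^2\le N\}$ with the weak topology, and let $\mathcal P_2^N$ be the set of predictable processes with paths in $S^N$.

\begin{definition}
Let $\nu>0$, $\alpha\ge0$ and $F\in\X$. Let $y\in H$, with $y\in H^3\cap V$ if $\alpha>0$. A \emph{solution with datum $y$ driven by $F$} is a function $u\in\E\cap L^2(0,T;V)$, belonging to $C([0,T];V)\cap L^\infty(0,T;H^3)$ if $\alpha>0$, such that for all $t$ and all $\phi\in H^3\cap V$
\begin{equation}\label{weak}
\la u_t-y,\phi\ra_\alpha+\int_0^t\big(\nu\la\nabla u,\nabla\phi\ra+\la qu^\perp,\phi\ra\big)ds=\la F_t,\phi\ra .
\end{equation}
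\end{definition}

We quote two well-posedness results. For the first see \cite{FL,RS,L2} and \cite[Section 2]{BL}. The second is classical, see \cite{K67,T,KL}.

\begin{theorem}
For $y$ as above there is a measurable map $\G^\eps(y,\cdot):\X\to\E$ with the following property. If $f\in\mathcal P_2^N$ and $F=\sqrt\eps W+\int_0^\cdot f$, then $\G^\eps(y,F)$ is the unique adapted process that is almost surely a solution with datum $y$ driven by $F$. For $\alpha=0$ and $f=0$ these solutions form a time-homogeneous Markov family in $H$.
\end{theorem}

\begin{theorem}\label{euler}
Let $x\in\E_0$ and $\Lambda_0(F)<\infty$. The Euler equation $\bar u_t=x-\int_0^tP(\bar u\cdot\nabla\bar u)ds+F_t$ has a unique solution $\bar u=\G^0(x,F)$ in $\E\cap L^\infty(0,T;H^3)$. Moreover $\sup_t\|\bar u_t\|_{H^3}$ is bounded when $\|x\|_{H^3}$ and $\Lambda_0(F)$ are bounded.
\end{theorem}

Under such bounds $\partial_t\bar u$ is bounded in $L^2(0,T;H)$. The Arzel\`a-Ascoli theorem and uniqueness therefore give
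\begin{equation}\label{cont}
\G^0(x_n,F^n)\to\G^0(x,F)\ \text{ in }\E
\end{equation}
whenever $x_n\to x$ in $H$, $F^n\to F$ in $\X$, and $\|x_n\|_{H^3}+\Lambda_0(F^n)$ is bounded. Consequently the \emph{Euler action}
\[
I_{x,g}(v)=\inf\{\Lambda_g(F):\ \Lambda_g(F)<\infty,\ \G^0(x,F)=v\}
\]
is a rate function on $\E$, and $\bigcup_{x\in K}\{I_{x,g}\le M\}$ is compact for compact $K\subset\E_0$. For bounded continuous $h$, the number $\inf(h+I_{x,g})$ is the infimum of $h(\G^0(x,F))+\Lambda_g(F)$ over the compact set $\{\Lambda_g\le2\|h\|_\infty\}$. So \eqref{cont} also gives
\begin{equation}\label{contvalue}
\inf(h+I_{x_n,g})\to\inf(h+I_{x,g})\qquad\text{if }x_n\to x\text{ in }H\text{ and }\sup_n\|x_n\|_{H^3}<\infty .
\end{equation}

\subsection{Main Results}
Let $\nu=\nu_\eps>0$ and $\alpha=\alpha_\eps$ tend to $0$ with $\eps$. Either $\alpha_\eps\equiv0$ or $\alpha_\eps>0$ for all $\eps$. No relation between the three parameters is assumed unless stated.

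\begin{definition}
A family of data $x^\eps\to x$ is \emph{admissible} if $x\in\E_0$ and $\|x^\eps-x\|\to0$. When $\alpha>0$ we also require $x^\eps\in H^3\cap V$ and $\alpha^3\|x^\eps\|_{H^3}=O(1)$.
\end{definition}

Admissible data satisfy $\alpha\|\nabla x^\eps\|\to0$, by the interpolation inequality
\begin{equation}\label{interp}
\alpha\|w\|_{H^1}\le C\|w\|^{2/3}\big(\alpha^3\|w\|_{H^3}\big)^{1/3}
\end{equation}
applied to $w=x^\eps-x$. For $\alpha>0$ they are thus exactly the data of \cite{LNTZ2}.

Let $\Gamma_\lambda$ be the set of points of $D$ within distance $\lambda$ of $\partial D$, and fix $c>0$. The total dissipation and the Kato dissipation of a solution are
\[
\D_t(u)=\nu\int_0^t\|\nabla u_s\|^2ds,\qquad \K_t(u)=\nu\int_0^t\|\nabla u_s\|^2_{L^2(\Gamma_{c\nu})}ds .
\]
Given admissible data, let $u^\eps=u_g^\eps=\G^\eps(x^\eps,\xi_g^\eps)$ be the solution of \eqref{system}. Its \emph{Kato exponent} is
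\[
\kappa=\kappa_g=\inf_{\delta>0}\ \rr\big(\K_T(u_g^\eps)>\delta\big)\in[0,\infty].
\]

\begin{theorem}\label{thm:level}
Let $x^\eps\to x$ be admissible and let $I=I_{x,g}$.
\begin{enumerate}
\item[(i)] If $\mathcal O\subset\E$ is open and $\inf_{\mathcal O}I<\kappa$, then $\liminf\eps\log\PP(u^\eps\in\mathcal O)\ge-\inf_{\mathcal O}I$.
\item[(ii)] If $\mathcal C\subset\E$ is closed, then $\limsup\eps\log\PP(u^\eps\in\mathcal C)\le-\min\{\kappa,\inf_{\mathcal C}I\}$.
\item[(iii)] Statement (ii) becomes false if $\kappa$ is replaced by any $L\in(\kappa,\infty]$.
\end{enumerate}
In particular $\kappa$ does not depend on $c$. The LDP with rate function $I$, its upper bound alone, and the equality $\kappa=\infty$ are equivalent.
\end{theorem}

The next three theorems concern the Navier-Stokes equations. We first recall the assumption of \cite{BL}, where $\alpha=0$ and $\nu=\eps$.

\begin{hypothesis}[Strong Kato Hypothesis]\label{SK}
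Whenever $\eps_n\to0$, $x_n\to x$ in $\E_0$, $N<\infty$, and $f^n\in\mathcal P_2^N$ converge in law in $S^N$, there is a value of $c>0$ for which $\K_T\big(\G^{\eps_n}(x_n,\sqrt{\eps_n}W+\int_0^\cdot f^n)\big)\to0$ in probability.
\end{hypothesis}

As usual, the limit of the controls may live on another probability space. In \cite{BL} the condition is written on a Skorokhod representation, which does not change the law of $(f^n,W)$.

\begin{theorem}\label{thm:equiv}
Let $\alpha=0$, $\nu=\eps$ and $g=0$. The following are equivalent.
\begin{enumerate}
\item[(a)] The solutions $\G^\eps(x,\sqrt\eps W)$ satisfy the Laplace principle with rate function $I_{x,0}$, uniformly on compact subsets of $\E_0$.
\item[(b)] $\kappa_0=\infty$ whenever $x^\eps\to x$ in $\E_0$.
\item[(c)] Hypothesis \ref{SK} holds.
\end{enumerate}
\end{theorem}

The implication (c)$\Rightarrow$(a) is the main theorem of \cite{BL}. The next result proves the second conjecture of that paper, whether or not the rate function is prescribed.

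\begin{theorem}\label{thm:forcing}
Let $\alpha=0$, let $x^\eps\to x$ be admissible, and let $g,g'\in L^2(0,T;H_0)$.
\begin{enumerate}
\item[(i)] $\sqrt{2\kappa_g}\le\sqrt{2\kappa_{g'}}+\|g-g'\|_{L^2(0,T;H_0)}$. Hence $u^\eps_g$ satisfies the LDP with rate function $I_{x,g}$ if and only if $u^\eps_{g'}$ does with $I_{x,g'}$.
\item[(ii)] If $u^\eps_g$ satisfies an LDP in $\E$ with some rate function, then so does $u^\eps_{g'}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:zeroinfty}
Let $\alpha=0$. Suppose that for every admissible family $y^\eps\to y$ there are $\tau\in(0,T]$ and $\theta>0$ such that, for every $\delta>0$,
\begin{equation}\label{expkato}
\PP\big(\K_\tau(\G^\eps(y^\eps,\sqrt\eps W))>\delta\big)\le e^{-\theta/\eps}\qquad\text{for all small }\eps .
\end{equation}
Then, for every admissible family $x^\eps\to x$ and every $g$, the solutions $u_g^\eps$ satisfy the LDP in $\E$ with rate function $I_{x,g}$. The converse also holds.
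\end{theorem}

Here $\tau$ and $\theta$ may depend on the family, with no lower bound. Note that in both the assumption and the conclusion the data converge only in $L^2$, whereas in Hypothesis \ref{SK} they converge in $H^3$.

For second-grade fluids no assumption on the boundary layer is needed.

\begin{theorem}\label{thm:SG}
Let $\alpha>0$ and $\nu=o(\alpha)$. For all admissible data and every $g$, the solutions $u^\eps_g$ satisfy the LDP in $\E$ with rate function $I_{x,g}$. The Laplace principle for $\G^\eps(x,\xi^\eps_g)$ is uniform on bounded subsets of $H^3\cap V$.
\end{theorem}

Finally, we state the deterministic result behind these theorems. The case $F^n=F=0$ is the one studied in \cite{LNTZ2,YZ}.

\begin{theorem}\label{thm:path}
Let $\alpha_n,\nu_n\to0$, let $x_n\to x$ be admissible, and let $F^n\to F$ in $\X$ with $\Lambda_0(F)<\infty$. Let $u^n$ be a solution with datum $x_n$ driven by $F^n$, and let $\bar u=\G^0(x,F)$. For each $t\in(0,T]$ and $c>0$ the following are equivalent:
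\[
\text{\rm(a) }\sup_{s\le t}\|u^n_s-\bar u_s\|\to0,\qquad\text{\rm(b) }\D_t(u^n)\to0,\qquad\text{\rm(c) }\K_t(u^n)\to0 .
\]
All three hold with $t=T$ in each of the following cases:
\begin{enumerate}
\item $\alpha_n>0$ and $\nu_n/\alpha_n\to0$;
\item $u^n\to\G^0(x,F')$ in $\E$ for some $F'$ with $\Lambda_0(F')<\infty$.
\end{enumerate}
\end{theorem}

\section{A Pathwise Kato Criterion}\label{sec:path}
In this section we work under the assumptions of Theorem \ref{thm:path} and mostly omit the index $n$. Constants $C$ do not depend on $n$. Since $F^n$ is only continuous in time, we subtract it, as is customary for additive noise. Set
\[
G=(\mathrm{Id}-\alpha^2A)^{-1}F^n,\qquad z=u-G,\qquad\bar z=\bar u-F,\qquad r=G-F .
\]
The operators $(\mathrm{Id}-\alpha^2A)^{-1}$ are contractions on $Y$ and converge strongly to the identity. Hence $r\to0$ in $\X$. We have
\begin{equation}\label{zeq}
\la\partial_tz,\phi\ra_\alpha=-\nu\la\nabla u,\nabla\phi\ra-\la qu^\perp,\phi\ra\quad(\phi\in V),\qquad\partial_t\bar z=-P(\bar u\cdot\nabla\bar u).
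\end{equation}
If $\alpha=0$, then $\partial_tz\in L^2(0,T;V^*)$ by Ladyzhenskaya's inequality. If $\alpha>0$, then $\partial_tz\in L^\infty(0,T;D(A))$ because $qu^\perp\in L^\infty(0,T;L^2)$. Also $\bar z\in L^\infty(0,T;H^3)$ and $\partial_t\bar z\in L^\infty(0,T;H^2)$. This justifies the product rules in time used below.

\subsection{Uniform Bounds}
For $u\in V$ and $\phi\in\E_0$ define
\[
B(u,\phi)=-b(u,\phi,u)-\alpha^2\big\la\omega,\ 2\nabla u^\perp:\nabla\phi+u^\perp\cdot\Delta\phi\big\ra .
\]
The embeddings $H^3\subset W^{1,\infty}\cap W^{2,4}$ and $V\subset L^4$ give
\begin{equation}\label{Bbound}
|B(u,\phi)+b(u,\phi,u)|\le C\alpha^2\|\nabla u\|^2\|\phi\|_{H^3},\qquad|B(u,\phi)|\le C\|u\|_\alpha^2\|\phi\|_{H^3}.
\end{equation}
The next lemma is a form of a cancellation used in \cite{LNTZ1}. The field $\phi$ need not vanish on $\partial D$.

\begin{lemma}\label{lem:B}
Let $\phi\in\E_0$ and $u\in V$, with $u\in H^3$ if $\alpha>0$. Then $\la qu^\perp,\phi\ra=B(u,\phi)$.
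\end{lemma}
\begin{proof}
Since $\omega u^\perp=u\cdot\nabla u-\frac12\nabla|u|^2$, we have $\la\omega u^\perp,\phi\ra=-b(u,\phi,u)$. Let $\alpha>0$ and $h=u^\perp\cdot\phi$. On $\partial D$ the conditions $u=0$ and $\dive u=0$ force the normal derivative of $u$ to be tangential. The normal derivative of $u^\perp$ is therefore orthogonal to $\phi$, and so $h\in H^2_0$. Thus $\la\Delta\omega,h\ra=\la\omega,\Delta h\ra$. Since $\Delta u^\perp=-\nabla\omega$,
\[
\Delta h=-\phi\cdot\nabla\omega+2\nabla u^\perp:\nabla\phi+u^\perp\cdot\Delta\phi ,
\]
and $\la\omega,\phi\cdot\nabla\omega\ra=0$ because $\phi\in H$.
\end{proof}

Testing \eqref{zeq} with $z$ and with $\bar z$, and using $u^\perp\cdot u=0$, we obtain
\begin{align}
\tfrac12\|z_t\|_\alpha^2+\D_t&=\tfrac12\|x_n\|_\alpha^2+\int_0^t\big(\nu\la\nabla u,\nabla G\ra+B(u,G)\big)ds,\label{energy}\\
\tfrac12\|\bar z_t\|^2&=\tfrac12\|x\|^2-\int_0^tb(\bar u,\bar u,\bar z)\,ds=\tfrac12\|x\|^2-\int_0^tb(\bar u,F,\bar u)\,ds.\label{energyE}
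\end{align}

\begin{lemma}\label{lem:bounds}
We have $\sup_t\|u_t\|_\alpha^2+\D_T\le C$. If $\alpha>0$, then $R_t=\|u_t\|_{H^1}+\alpha^2\|u_t\|_{H^3}$ satisfies
\begin{equation}\label{Rbound}
\sup_t\alpha R_t\le C,\qquad\nu\int_0^TR_t^2\,dt\le C .
\end{equation}
\end{lemma}
\begin{proof}
The first claim follows from \eqref{energy}, \eqref{Bbound}, Young's inequality and Gr\"onwall's lemma, since $G$ is bounded in $\X$.

Let $\alpha>0$, $\mu=\nu/\alpha^2$ and $\tilde q=q-\curl F^n$. Take the curl of the equation and use $\nu\Delta\omega=\mu(\omega-q)$. In the sense of distributions,
\[
\partial_t\tilde q+u\cdot\nabla\tilde q+\mu\tilde q=\mu(\omega-\curl F^n)-u\cdot\nabla\curl F^n,\qquad\tilde q_0=q_0 .
\]
The field $u$ is Lipschitz in space, divergence free and zero on $\partial D$. So $\tilde q$ is given by Duhamel's formula along a measure preserving flow. Since $\|\omega\|=\|\nabla u\|$, and $\curl F^n$ is bounded in $W^{1,\infty}$,
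\begin{equation}\label{duhamel}
\|q_t\|\le e^{-\mu t}\|q_0\|+\int_0^t\mu e^{-\mu(t-s)}\|\nabla u_s\|\,ds+C .
\end{equation}
Admissibility gives $\alpha\|q_0\|\le C$. The kernel $\mu e^{-\mu t}$ has mass one, so Young's convolution inequality in $L^\infty(0,T)$ and in $L^2(0,T)$ yields
\[
\sup_t\alpha\|q_t\|\le C,\qquad\nu\int_0^T\|q_t\|^2dt\le C\big(\alpha^2\|q_0\|^2+\D_T+\nu\big)\le C .
\]
The stream function of $u$ belongs to $H^2_0$ and its bilaplacian is $\Delta\omega$. Elliptic regularity gives $\|u\|_{H^3}\le C\|\Delta\omega\|=C\alpha^{-2}\|\omega-q\|$. Hence $R\le C(\|\nabla u\|+\|q\|)$, which proves \eqref{Rbound}.
\end{proof}

\begin{remark}
An inequality like \eqref{duhamel} and the first bound in \eqref{Rbound} are in \cite{LNTZ2}. The larger range of $\nu$ obtained here comes from the second bound, which is stronger when $\nu\gg\alpha^2$.
\end{remark}

\subsection{The Boundary Term}
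The following quantity measures the error made by using $\bar z$, which slips, as a test function:
\[
\Theta_t=\big[\la z,\bar z\ra\big]_0^t-\int_0^t\big(\la z,\partial_s\bar z\ra-B(u,\bar z)\big)ds .
\]

\begin{lemma}\label{lem:rel}
If $\sup_{s\le t}|\Theta_s|\to0$, then (a) and (b) of Theorem \ref{thm:path} hold.
\end{lemma}
\begin{proof}
Let
\[
e=\tfrac12\|z-\bar z\|^2+\tfrac{\alpha^2}2\|\nabla z\|^2=\tfrac12\|z\|_\alpha^2+\tfrac12\|\bar z\|^2-\la z,\bar z\ra .
\]
We have $G+\bar z=\bar u+r$ and $z-\bar z=u-\bar u-r$. So \eqref{energy} and \eqref{energyE} give
\[
e_s+\D_s=e_0-\Theta_s+\int_0^s\big(\nu\la\nabla u,\nabla G\ra+B(u,\bar u+r)+b(\bar u,\bar u,u-\bar u-r)\big)ds'.
\]
Here $e_0\to0$. By Lemma \ref{lem:bounds}, the viscous term contributes $O(\sqrt\nu)$ and the terms containing $r$ contribute $O(\|r\|_\X)$. Since $b(u,\bar u,\bar u)=0$,
\[
-b(u,\bar u,u)+b(\bar u,\bar u,u-\bar u)=-b(u-\bar u,\bar u,u-\bar u).
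\]
By \eqref{Bbound}, the rest of the integrand is thus at most $C\|u-\bar u\|^2+C\alpha^2\|\nabla u\|^2\le Ce+o(1)$. Hence $e_s+\D_s\le o(1)+C\int_0^se$, uniformly in $s\le t$, and Gr\"onwall's lemma concludes.
\end{proof}

We estimate $\Theta$ in two ways. The first uses Kato's corrector \cite{K84}.

\begin{lemma}\label{lem:kato}
If $\alpha\le M\nu$ for a constant $M$, then $\sup_{s\le t}|\Theta_s|\le C\big(\nu^{1/2}+\K_t^{1/2}+\K_t\big)$ for large $n$.
\end{lemma}
\begin{proof}
Let $\lambda=c\nu$ and $\rho=\dist(\cdot,\partial D)$. Write $\bar z=\nabla^\perp\psi$ with $\psi|_{\partial D}=0$. The functions $\nabla\psi$, $\nabla^2\psi$ and $\nabla\partial_t\psi$ are bounded, so $|\psi|+|\partial_t\psi|\le C\rho$. Take a smooth $\chi$ equal to $1$ near $0$ and to $0$ on $[1,\infty)$, and set $v=\nabla^\perp(\chi(\rho/\lambda)\psi)$. This field is supported in $\Gamma_\lambda$ and satisfies
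\begin{gather*}
|v|+|\partial_tv|\le C,\qquad|\nabla v|\le C\lambda^{-1},\\
|\nabla\partial_tv|\le C\lambda^{-1}+C|\nabla\partial_t\bar z|,\qquad|\nabla^2v|\le C\lambda^{-2}+C|\nabla^2\bar z| .
\end{gather*}
Since $\phi=\bar z-v\in H^3\cap V$, we may use it in \eqref{zeq}. This gives
\begin{align*}
\Theta_s={}&\big[\la z,v\ra-\alpha^2\la\nabla z,\nabla\phi\ra\big]_0^s+\int_0^s\big(\alpha^2\la\nabla z,\nabla\partial_t\phi\ra-\la z,\partial_tv\ra\big)ds'\\
&-\nu\int_0^s\la\nabla u,\nabla\phi\ra\,ds'+\int_0^sB(u,v)\,ds' .
\end{align*}
By Lemma \ref{lem:bounds}, the first line is bounded by $C\lambda^{1/2}+C\alpha\lambda^{-1/2}\le C\nu^{1/2}$. Splitting $\phi=\bar z-v$, the viscous term is bounded by $C\nu^{1/2}+C(\nu/\lambda)^{1/2}\K_t^{1/2}$.

For the last term we use $\|u\|_{L^2(\Gamma_\lambda)}\le C\lambda\|\nabla u\|_{L^2(\Gamma_\lambda)}$ and find
\[
|B(u,v)|\le C\Big(\lambda+\frac{\alpha^2}\lambda\Big)\|\nabla u\|_{L^2(\Gamma_\lambda)}^2+C\alpha^2\|\nabla u\|\,\|u\|_{L^4}\|\nabla^2\bar z\|_{L^4}.
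\]
Since $\alpha\le M\nu$, its integral over $[0,t]$ is at most $C\K_t+C\nu\D_T$.
\end{proof}

The second estimate uses no corrector. It bounds the stress at the wall directly, in the spirit of the criteria discussed in \cite{BT,Kel}.

\begin{lemma}\label{lem:wall}
If $\alpha>0$, then $\sup_{s\le T}|\Theta_s|\le C\big(\alpha^{1/2}+(\nu/\alpha)^{1/2}\big)$.
\end{lemma}
\begin{proof}
For $\alpha>0$, the first equation in \eqref{zeq} is an identity in $H$:
\[
\partial_tP(z-\alpha^2\Delta z)=P(\nu\Delta u-qu^\perp).
\]
We may therefore pair it with $\bar z$. By Lemma \ref{lem:B},
\begin{equation}\label{thetawall}
\Theta_s=\alpha^2\big[\la\Delta z,\bar z\ra\big]_0^s-\alpha^2\int_0^s\la\Delta z,\partial_t\bar z\ra\,ds'+\nu\int_0^s\la\Delta u,\bar z\ra\,ds' .
\end{equation}
The trace inequality and interpolation give
\[
\|\nabla u\|_{L^2(\partial D)}\le C\|u\|_{H^1}^{1/2}\|u\|_{H^2}^{1/2}\le C\|u\|_{H^1}^{3/4}\|u\|_{H^3}^{1/4}\le C\alpha^{-1/2}R .
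\]
Integrating by parts, $|\la\Delta u,\varphi\ra|\le C\alpha^{-1/2}R\,\|\varphi\|_{H^1}$ for every $\varphi\in H^1$.

Since $\Delta z=\Delta u-\Delta G$, the first two terms in \eqref{thetawall} are bounded by $C\alpha^{3/2}\sup_tR_t+C\alpha^2\le C\alpha^{1/2}$. The third is bounded by
\[
C\nu\alpha^{-1/2}\int_0^TR_t\,dt\le C\Big(\frac\nu\alpha\Big)^{1/2}\Big(\nu\int_0^TR_t^2\,dt\Big)^{1/2}\le C\Big(\frac\nu\alpha\Big)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:path}}
Case (1) follows from Lemmas \ref{lem:wall} and \ref{lem:rel}, and (b)$\Rightarrow$(c) is trivial.

Assume (c). Every subsequence has a further subsequence along which either $\alpha/\nu$ is bounded or $\nu/\alpha\to0$. Along it $\sup_{s\le t}|\Theta_s|\to0$, by Lemma \ref{lem:kato} or Lemma \ref{lem:wall}. Lemma \ref{lem:rel} then gives (a) along that subsequence, hence along the whole sequence.

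Assume (a). If $\alpha>0$, apply \eqref{interp} to $u-\bar u$ and use \eqref{Rbound} to get $\sup_{s\le t}\alpha\|\nabla u_s\|\to0$. In both models, therefore, $\|z_t\|_\alpha\to\|\bar z_t\|$, and by \eqref{Bbound} the right side of \eqref{energy} tends to that of \eqref{energyE}. This proves (b).

In case (2) the same interpolation gives $\sup_{s\le T}\alpha\|\nabla u_s\|\to0$. Letting $n\to\infty$ in \eqref{weak}, we find that $v=\G^0(x,F')$ satisfies
\begin{equation}\label{residual}
\la F_t,\phi\ra=\la v_t-x,\phi\ra-\int_0^tb(v,\phi,v)\,ds\qquad\text{for all }t\text{ and all }\phi\in H^3\cap V .
\end{equation}
The right side equals $\la F'_t,\phi\ra$. So $F'=F$, and (a) holds. \qed

\section{Navier-Stokes}\label{sec:NS}

\subsection{Proof of Theorem \ref{thm:level}}
The arguments of this subsection apply to both models. We discard the null sets on which $u^\eps$ is not a solution driven by $\xi^\eps=\xi^\eps_g$.

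\begin{lemma}\label{lem:select}
For each $m\in\mathbb N$ let $(E^\eps_m)_\eps$ be events with $\rr(E_m^\eps)\le N<\infty$. There are $\eps_m\to0$ and realizations $(u^m,F^m)$ of $(u^{\eps_m},\xi^{\eps_m})$ at points of $E_m^{\eps_m}$ such that, along a subsequence, $F^m\to F$ in $\X$ with $\Lambda_g(F)\le N$.
\end{lemma}
\begin{proof}
Let $\tilde E^\eps_m$ be the event that $\xi^\eps$ is at distance at least $1/m$ from $\{\Lambda_g\le N+1/m\}$. By Schilder's theorem, $\rr(\tilde E_m^\eps)\ge N+1/m$. By \eqref{remove}, the event $E^\eps_m\setminus\tilde E^\eps_m$ has positive probability for some $\eps=\eps_m<1/m$. Choose a point in it. The claim follows from the compactness of the level sets of $\Lambda_g$.
\end{proof}

\emph{Proof of (i).} Take any $F$ with $\Lambda_g(F)<\kappa$ and $\G^0(x,F)\in\mathcal O$. There is $\delta>0$ such that, for $\eps<\delta$,
\[
\{\|\xi^\eps-F\|_\X<\delta\}\cap\{\K_T(u^\eps)\le\delta\}\subset\{u^\eps\in\mathcal O\}.
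\]
Otherwise, taking $\delta=1/m$, we would find a sequence violating (c)$\Rightarrow$(a) in Theorem \ref{thm:path}. Thus
\[
\PP(u^\eps\in\mathcal O)\ge\PP(\|\xi^\eps-F\|_\X<\delta)-\PP(\K_T(u^\eps)>\delta).
\]
The first term on the right is at least $e^{-(\Lambda_g(F)+o(1))/\eps}$. The second is negligible in comparison, because $\Lambda_g(F)<\kappa$. It remains to optimize over $F$.

\emph{Proof of (ii).} We may assume that $N=\rr(u^\eps\in\mathcal C)<\kappa$. By \eqref{remove}, Lemma \ref{lem:select} applies to $E_m^\eps=\{u^\eps\in\mathcal C,\ \K_T(u^\eps)\le1/m\}$. By Theorem \ref{thm:path}, the selected solutions converge to $\G^0(x,F)$, which therefore belongs to $\mathcal C$. Hence $\inf_{\mathcal C}I\le\Lambda_g(F)\le N$.

\emph{Proof of (iii).} Suppose that (ii) holds with some $L>\kappa$. Choose $\delta>0$ and $M$ such that
\[
N:=\rr(\K_T(u^\eps)>\delta)<M<L,
\]
and let $\Phi=\{I\le M\}$. Our assumption gives $\rr(\dist(u^\eps,\Phi)\ge1/m)\ge M$. So Lemma \ref{lem:select} applies to
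\[
E_m^\eps=\{\K_T(u^\eps)>\delta,\ \dist(u^\eps,\Phi)<1/m\}.
\]
Since $\Phi$ is compact, a further subsequence of the selected solutions converges to a point of $\Phi$. This is case (2) of Theorem \ref{thm:path}. Hence $\K_T(u^m)\to0$ along it, a contradiction. \qed

\medskip
For the rest of this section $\alpha=0$.

\subsection{Proof of Theorem \ref{thm:equiv}}
By \eqref{contvalue} and sequential compactness, (a) holds if and only if the Laplace principle with rate function $I_{x,0}$ holds along every family $x^\eps\to x$ in $\E_0$. By (L1) and Theorem \ref{thm:level}, this is (b).

A sequence of data $x_n\to x$ attached to $\eps_n\downarrow0$ extends to a family by setting $x^\eps=x$ for the other values of $\eps$. For $\delta>0$ let
\[
\mathcal B^\eps=\{F\in\X:\K_T(\G^\eps(x^\eps,F))>\delta\}.
\]

(b)$\Rightarrow$(c). Let $f\in\mathcal P_2^N$. Let $Z$ be the Girsanov density under which $\sqrt\eps W+\int_0^\cdot f$ has the law of $\sqrt\eps W$. Then $\EE Z^{-1}\le e^{N/\eps}$, and the Cauchy-Schwarz inequality gives
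\[
\PP\Big(\sqrt\eps W+\int_0^\cdot f\in\mathcal B^\eps\Big)^2\le e^{N/\eps}\,\PP(\sqrt\eps W\in\mathcal B^\eps).
\]
The right side does not depend on $f$, and it tends to $0$ by (b).

(c)$\Rightarrow$(b). This follows from \cite{BL}, but a direct proof is short. By \cite{BD}, for bounded Borel $h$ on $\X$,
\[
-\eps\log\EE e^{-h(\sqrt\eps W)/\eps}=\inf_f\EE\Big[\frac12\int_0^T\|f\|_{H_0}^2ds+h\Big(\sqrt\eps W+\int_0^\cdot f\Big)\Big],
\]
where $f$ ranges over predictable square integrable controls.

If (b) fails, then for some data, some $\delta>0$ and some $N$ we have $\PP(\sqrt\eps W\in\mathcal B^\eps)\ge e^{-N/\eps}$ along a sequence $\eps_n\to0$. Let $h$ equal $0$ on $\mathcal B^{\eps_n}$ and $4(N+1)$ elsewhere. The left side above is at most $N$, so some control $f^n$ makes the expectation at most $N+1$. With probability at least $1/2$, the controlled path lies in $\mathcal B^{\eps_n}$ and $\int_0^T\|f^n\|^2_{H_0}\le N':=8(N+1)$. Stop $f^n$ when this integral reaches $N'$. Then $f^n\in\mathcal P_2^{N'}$, and the controlled path still lies in $\mathcal B^{\eps_n}$ with probability at least $1/2$.

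Since $S^{N'}$ is compact, we may assume that $f^n$ converges in law. Let $c'$ be the constant given by Hypothesis \ref{SK}. We can then choose realizations $F^n\in\mathcal B^{\eps_n}$ of the controlled paths for which $\sqrt{\eps_n}W\to0$ in $\X$ and the dissipation in $\Gamma_{c'\nu}$ tends to $0$. Along a subsequence, $F^n\to F$ with $\Lambda_0(F)\le N'/2$. Theorem \ref{thm:path} gives $\D_T\to0$, contradicting $F^n\in\mathcal B^{\eps_n}$. \qed

\subsection{Proof of Theorem \ref{thm:forcing}}
Let $\gamma=g'-g$, $a=\|\gamma\|_{L^2(0,T;H_0)}$ and $\ell^\eps=\sqrt\eps\int_0^T\la\gamma,dW\ra_{H_0}$. The variable $\ell^\eps$ is centered Gaussian with variance $\eps a^2$. For bounded Borel $\Psi$, the Cameron-Martin formula reads
\begin{equation}\label{CM}
\EE\Psi(\xi_{g'}^\eps)=\EE\big[\Psi(\xi_g^\eps)\,e^{(\ell^\eps-a^2/2)/\eps}\big].
\end{equation}

(i) For $p>1$, H\"older's inequality gives
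\[
\PP(\xi^\eps_{g'}\in\mathcal B^\eps)\le\PP(\xi^\eps_g\in\mathcal B^\eps)^{1/p}\exp\Big(\frac{a^2}{2(p-1)\eps}\Big).
\]
Hence $2\kappa_g\le2p\kappa_{g'}+\frac p{p-1}a^2$. The infimum of the right side over $p$ is $(\sqrt{2\kappa_{g'}}+a)^2$. The last assertion of (i) follows by symmetry and Theorem \ref{thm:level}.

(ii) Let $J$ be the rate function of $u_g^\eps$. By (L2), every sequence $\eps_n\to0$ has a subsequence along which $(u_g^\eps,\xi_g^\eps,\ell^\eps)$ satisfies an LDP in $\E\times\X\times\mathbb R$, with some rate function $\hat J$. We claim that if $\hat J(v,F,s)<\infty$, then $F$ and $s$ are determined by $v$, through formulas that do not depend on the subsequence.

Every neighbourhood of $(v,F,s)$ has positive probability for large $n$. So there are realizations converging to this point. Passing to the limit in \eqref{weak} gives \eqref{residual}, which determines $F=F(v)$. By contraction, $\Lambda_g(F)\le\hat J(v,F,s)$.

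Next, let $(e_i)$ be an orthonormal basis of $H_0$ made of eigenvectors of the covariance of $W$ in $Y$. Approximate $\gamma$ in $L^2(0,T;H_0)$ by finite sums $\gamma_j$ of terms $\varphi(t)e_i$ with $\varphi\in C^1$. Integration by parts in time gives a continuous affine function $L_j$ on $\X$ such that
\[
L_j(\xi_g^\eps)=\sqrt\eps\int_0^T\la\gamma_j,dW\ra_{H_0},\qquad L_j(F)=\int_0^T\la\gamma_j,\dot F-g\ra_{H_0}dt .
\]
The variable $\ell^\eps-L_j(\xi_g^\eps)$ is centered Gaussian with variance $\eps a_j^2$, where $a_j=\|\gamma-\gamma_j\|_{L^2(0,T;H_0)}\to0$. By contraction, $|s-L_j(F)|^2\le2a_j^2\hat J(v,F,s)$. Therefore
\[
s=s(v):=\int_0^T\la\gamma,\dot F(v)-g\ra_{H_0}dt ,
\]
which proves the claim.

Contracting onto the first coordinate, we find that $\hat J(v,F(v),s(v))=J(v)$ when $J(v)<\infty$, and that $\hat J=\infty$ at all other points. Set $J'=J-s+a^2/2$ on $\{J<\infty\}$ and $J'=\infty$ elsewhere. Since $\ell^\eps$ is Gaussian, (L1) applies to the right side of \eqref{CM} and gives
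\[
-\eps\log\EE e^{-h(u_{g'}^\eps)/\eps}\to\inf(h+J')
\]
for every bounded continuous $h$. The limit does not depend on the subsequence, so it holds as $\eps\to0$.

It remains to check that $J'$ is a rate function. Taking $h=0$ shows that $\inf J'=0$. Since $|s|\le a\sqrt{2J}$, each level set of $J'$ lies in a level set of $J$. On the latter $s$ is continuous, because its graph is a projection of a level set of $\hat J$ and hence compact. So the level sets of $J'$ are compact, and (L1) gives the LDP. \qed

\subsection{Proof of Theorem \ref{thm:zeroinfty}}
We will restart the process just after the first time at which dissipation appears. The next lemma shows that the solution is then still close to the Euler flow.

\begin{lemma}\label{lem:nojump}
In the setting of Theorem \ref{thm:path}, let $\alpha_n=0$ and $t_0\in[0,T]$. Assume that $\K_t(u^n)\to0$ for every $t<t_0$. If $t_n\to t_0$, then $\|u^n_{t_n}-\bar u_{t_0}\|+\D_{t_n}(u^n)\to0$.
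\end{lemma}
\begin{proof}
Let $m^n_t=\frac12\|z^n_t\|^2+\D_t(u^n)$ and $\phi\in H^3\cap V$. By \eqref{energy}, \eqref{zeq} and Lemma \ref{lem:bounds},
\[
|m^n_t-m^n_s|+|\la z^n_t-z^n_s,\phi\ra|\le C_\phi\big(|t-s|+\sqrt{\nu_n}\big).
\]
For $s=0$, and by Theorem \ref{thm:path} for every $s<t_0$, we have $z^n_s\to\bar z_s$ in $H$ and $m^n_s\to\frac12\|\bar z_s\|^2$. Hence $z^n_{t_n}\rightharpoonup\bar z_{t_0}$ in $H$ and $m^n_{t_n}\to\frac12\|\bar z_{t_0}\|^2$. Weak lower semicontinuity of the norm forces $\D_{t_n}(u^n)\to0$ and $\|z^n_{t_n}\|\to\|\bar z_{t_0}\|$. So $z^n_{t_n}\to\bar z_{t_0}$ strongly. Finally, $F^n_{t_n}\to F_{t_0}$.
\end{proof}

The converse in Theorem \ref{thm:zeroinfty} follows from Theorem \ref{thm:level}. For the direct statement, by Theorems \ref{thm:level} and \ref{thm:forcing} it suffices to show that $\kappa_0=\infty$ for all admissible data. Suppose instead that, for $g=0$, some data $x^\eps\to x$, some $\delta\in(0,1)$ and some $\eps_n\downarrow0$,
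\begin{equation}\label{fail}
\PP\big(\K_T(u^{\eps_n})\ge\delta\big)\ge e^{-N/\eps_n}.
\end{equation}
We construct an admissible family that violates \eqref{expkato} for all $\tau$ and $\theta$.

\emph{Step 1: a dissipative history of finite cost.} Let $Q=[0,T]\cap T\mathbb Q$, and let $\Sigma\subset H$ be countable and dense. Consider
\[
Z^n=\Big(\sqrt{\eps_n}W,\ \big(\K_t(u^{\eps_n})\wedge1\big)_{t\in Q},\ \big(\|u_t^{\eps_n}-w\|\wedge1\big)_{t\in Q,\,w\in\Sigma}\Big).
\]
The last two components live in compact metrizable spaces. By (L2) we may assume that $Z^n$ satisfies an LDP, with rate function $\hat J$. By \eqref{fail} and the upper bound, there is $\zeta=(F,k,d)$ with $\hat J(\zeta)<\infty$ and $k_T\ge\delta$. By contraction, $\Lambda_0(F)<\infty$. By the lower bound, there are realizations of $Z^n$ converging to $\zeta$. In particular $k$ is nondecreasing and $k_0=0$. Put
\[
t_0=\sup\{t\in Q:k_t=0\},\qquad y=\G^0(x,F)_{t_0}\in\E_0 .
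\]
Lemma \ref{lem:nojump} applies to these realizations. Taking $t_n=t_0$ shows that $t_0<T$. Since the lemma holds for every sequence $t_n\to t_0$, a diagonal argument also gives
\begin{equation}\label{rightlimit}
k_s\to0\quad\text{and}\quad d_{s,w}\to\|y-w\|\wedge1\qquad\text{as }s\downarrow t_0\text{ in }Q .
\end{equation}

\emph{Step 2: the cost as a function of time.} For $t\in Q$, let $\pi_t$ restrict the first component to $[0,t]$ and keep the other coordinates with times at most $t$. Then $\pi_tZ^n$ is $\mathcal F_t$-measurable and satisfies the LDP with rate function
\[
J_t(\cdot)=\inf\{\hat J(\zeta'):\pi_t\zeta'=\cdot\,\}.
\]
The function $j(t)=J_t(\pi_t\zeta)$ is nondecreasing and bounded by $\hat J(\zeta)$. Let $j_+$ be its limit as $t\downarrow t_0$ with $t>t_0$.

\emph{Step 3: restarting.} Fix $t\in Q$ with $t>t_0$, so that $k_t>0$, and fix $\eta\in(0,1)$. Choose $w\in\Sigma$ with $\|y-w\|<\eta$. By \eqref{rightlimit}, there is $s\in Q\cap(t_0,t)$ with $k_s<k_t/2$ and $d_{s,w}<\eta$. By lower semicontinuity, $\pi_s\zeta$ has an open neighbourhood $U$ such that $\inf_{\overline U}J_s\ge j_+-\eta$ and the $(s,w)$ coordinate is less than $\eta$ on $U$. The event
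\[
E_n=\big\{\pi_sZ^n\in U,\ \ \K_t(u^{\eps_n})\wedge1-\K_s(u^{\eps_n})\wedge1>k_t/2\big\}
\]
says that $\pi_tZ^n$ lies in a fixed open neighbourhood of $\pi_t\zeta$. So, for large $n$,
\[
\PP(E_n)\ge e^{-(j(t)+\eta)/\eps_n},\qquad\PP(\pi_sZ^n\in U)\le e^{-(j_+-2\eta)/\eps_n}.
\]
On $\{\pi_sZ^n\in U\}$ we have $\|u^{\eps_n}_s-y\|<2\eta$. On $E_n$ the Kato dissipation during $[s,t]$ exceeds $k_t/2$. Apply the Markov property at time $s$ and use $t-s\le t-t_0$. For every large $n$ we obtain $y'\in H$ with $\|y'-y\|<2\eta$ and
\begin{equation}\label{restart}
\PP\big(\K_{t-t_0}(\G^{\eps_n}(y',\sqrt{\eps_n}W))>k_t/2\big)\ge e^{-(j(t)-j_++4\eta)/\eps_n}.
\end{equation}

\emph{Step 4: conclusion.} Let $(t_m)$ be a sequence in $Q\cap(t_0,T]$ that takes each value in this set infinitely often. Use \eqref{restart} with $t=t_m$, $\eta=2^{-m}$ and an increasing sequence $n=n_m$. Call the resulting datum $y^{\eps_{n_m}}$, and set $y^\eps=y$ for all other $\eps$. This family is admissible, and for every $t\in Q\cap(t_0,T]$
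\[
\rr\big(\K_{t-t_0}(\G^\eps(y^\eps,\sqrt\eps W))>k_t/2\big)\le j(t)-j_+ .
\]
Given $\tau,\theta>0$, choose $t$ so close to $t_0$ that $t-t_0\le\tau$ and $j(t)-j_+<\theta$. Then \eqref{expkato} fails for $\delta=k_t/2$. This contradiction completes the proof. \qed

\section{Second-Grade Fluids}\label{sec:SG}

\begin{proof}[Proof of Theorem \ref{thm:SG}]
Suppose that $\rr(\K_T(u^\eps)>\delta)<\infty$ for some $\delta>0$. Lemma \ref{lem:select} gives a sequence of solutions as in Theorem \ref{thm:path} with $\K_T>\delta$. Since $\nu=o(\alpha)$, this contradicts case (1) of that theorem. Hence $\kappa=\infty$, and Theorem \ref{thm:level} gives the LDP.

Suppose that the Laplace principle is not uniform on some bounded subset of $H^3\cap V$. Then there are a bounded continuous $h$, a sequence $\eps_n\downarrow0$ and data $x_n$ in that set for which
\[
\Big|\eps_n\log\EE\exp\big(-h(\G^{\eps_n}(x_n,\xi_g^{\eps_n}))/\eps_n\big)+\inf(h+I_{x_n,g})\Big|
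\]
stays away from $0$. Along a subsequence, $x_n\to x$ in $H$ with $x\in H^3\cap V$. This sequence extends to an admissible family. The LDP for that family, (L1) and \eqref{contvalue} show that the quantity above tends to $0$, a contradiction.
\end{proof}

\begin{remark}
The condition $\nu=o(\alpha)$ says that the Kato layer is thin compared with the elastic length. Outside this range, Theorems \ref{thm:level} and \ref{thm:path} still give necessary and sufficient conditions. We do not know whether they are always satisfied, even for $\nu=\alpha$.
\end{remark}

\section{Some Remarks on the Weak Kato Condition}\label{sec:remarks}
Let $\alpha=0$ and $\nu=\eps$. The weak Kato condition of \cite{BL} is $\EE\,\K_T(\G^\eps(x^\eps,\sqrt\eps W))\to0$. By Theorem \ref{thm:equiv}, the first conjecture of \cite{BL} asks whether this convergence forces superexponential decay of $\PP(\K_T>\delta)$. For data converging in $L^2$, Theorem \ref{thm:zeroinfty} provides the passage from exponential to superexponential decay. We have not been able to pass from convergence without a rate to exponential decay. Two observations relate this step to the inviscid limit problem itself.

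First, take $x^\eps=0$. It\^o's formula gives $\EE\,\D_T\le\frac12\eps T\sum_k\|\sigma_k\|^2$, so the weak Kato condition holds for these data. Suppose that this condition, assumed for one family of data, implied the LDP for that family. Theorem \ref{thm:forcing} would then show that, for \emph{every} $g\in L^2(0,T;H_0)$, the solution of \eqref{system} starting from rest converges in probability to the forced Euler flow, with no assumption on the boundary layer.

Second, suppose that the LDP with the Euler action fails for some admissible data. Then $\kappa<\infty$. By Lemma \ref{lem:select} and Theorem \ref{thm:path}, there are deterministic paths $F^n\to F$ in $C([0,T];D(A^2))$ whose Navier-Stokes solutions do not converge to $\G^0(x,F)$. So any counterexample to the conjecture contains a counterexample to the deterministic inviscid limit with spatially regular forcing.

\begin{thebibliography}{99}
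\bibitem{BT} C. Bardos, E. S. Titi, \emph{Mathematics and turbulence: where do we stand?}, J. Turbul. 14 (2013).
\bibitem{BM} H. Bessaih, A. Millet, \emph{Large deviations and the zero viscosity limit for 2D stochastic Navier-Stokes equations with free boundary}, SIAM J. Math. Anal. 44 (2012).
\bibitem{BD} A. Budhiraja, P. Dupuis, \emph{A variational representation for positive functionals of infinite dimensional Brownian motion}, Probab. Math. Statist. 20 (2000).
\bibitem{BDM} A. Budhiraja, P. Dupuis, V. Maroulas, \emph{Large deviations for infinite dimensional stochastic dynamical systems}, Ann. Probab. 36 (2008).
\bibitem{BL} F. Butori, E. Luongo, \emph{Large deviations principle for the inviscid limit of fluid dynamic systems in 2D bounded domains}, Electron. J. Probab. 29 (2024), no. 172. Statements are quoted from arXiv:2305.11148 (May 2023).
\bibitem{DPZ} G. Da Prato, J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge University Press, 2014.
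\bibitem{DZ} A. Dembo, O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.
\bibitem{DE} P. Dupuis, R. S. Ellis, \emph{A Weak Convergence Approach to the Theory of Large Deviations}, Wiley, 1997.
\bibitem{FL} F. Flandoli, E. Luongo, \emph{Stochastic Partial Differential Equations in Fluid Mechanics}, Lecture Notes in Mathematics, Springer, 2023.
\bibitem{GC} D. Goodair, D. Crisan, \emph{The zero viscosity limit of stochastic Navier-Stokes flows}, arXiv:2305.18836.
\bibitem{K67} T. Kato, \emph{On classical solutions of the two-dimensional non-stationary Euler equation}, Arch. Rational Mech. Anal. 25 (1967).
\bibitem{K84} T. Kato, \emph{Remarks on zero viscosity limit for nonstationary Navier-Stokes flows with boundary}, in Seminar on Nonlinear Partial Differential Equations, Springer, 1984.
\bibitem{KL} T. Kato, C. Y. Lai, \emph{Nonlinear evolution equations and the Euler flow}, J. Funct. Anal. 56 (1984).
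\bibitem{Kel} J. P. Kelliher, \emph{Observations on the vanishing viscosity limit}, Trans. Amer. Math. Soc. 369 (2017).
\bibitem{LMN} M. C. Lopes Filho, A. L. Mazzucato, H. J. Nussenzveig Lopes, \emph{Vanishing viscosity limit for incompressible flow inside a rotating circle}, Phys. D 237 (2008).
\bibitem{LNTZ1} M. C. Lopes Filho, H. J. Nussenzveig Lopes, E. S. Titi, A. Zang, \emph{Convergence of the 2D Euler-$\alpha$ to Euler equations in the Dirichlet case: indifference to boundary layers}, Phys. D 292--293 (2015).
\bibitem{LNTZ2} M. C. Lopes Filho, H. J. Nussenzveig Lopes, E. S. Titi, A. Zang, \emph{Approximation of 2D Euler equations by the second-grade fluid equations with Dirichlet boundary conditions}, J. Math. Fluid Mech. 17 (2015), 327--340.
\bibitem{L1} E. Luongo, \emph{Inviscid limit for stochastic Navier-Stokes equations under general initial conditions}, arXiv:2111.14189.
\bibitem{L2} E. Luongo, \emph{Inviscid limit for stochastic second-grade fluid equations}, arXiv:2207.03174.
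\bibitem{RS} P. A. Razafimandimby, M. Sango, \emph{Strong solution for a stochastic model of two-dimensional second grade fluids: existence, uniqueness and asymptotic behavior}, Nonlinear Anal. 75 (2012).
\bibitem{SC} M. Sammartino, R. E. Caflisch, \emph{Zero viscosity limit for analytic solutions of the Navier-Stokes equation on a half-space I, II}, Comm. Math. Phys. 192 (1998).
\bibitem{T} R. Temam, \emph{On the Euler equations of incompressible perfect fluids}, J. Funct. Anal. 20 (1975).
\bibitem{WZ} Y.-G. Wang, M. Zhao, \emph{On Kato's conditions for the inviscid limit of the two-dimensional stochastic Navier-Stokes equation}, arXiv:2303.06578.
\bibitem{YZ} X. You, A. Zang, \emph{Singular limit of 2D second grade fluid past an obstacle}, arXiv:2110.15663.
\end{thebibliography}

\end{document}
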